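\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{cite}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\bf A short proof of the strong coupling asymptotics for a $\delta$-interaction on an open arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $E_j(\beta)$ be the $j$th eigenvalue of $-\Delta-\beta\delta(x-\gamma)$ in $L^2(\RR^2)$,
where $\gamma$ is an open arc of length $L$ and curvature $\kappa$. We give a short proof that
\[
E_j(\beta)=-\frac{\beta^2}{4}+\mu_j^D+\cO\Big(\frac1\beta\Big),\qquad \beta\to+\infty,
\]
where $\mu_j^D$ are the Dirichlet eigenvalues of $-d^2/ds^2-\kappa^2/4$ on $(0,L)$.
Exner and Pankrashkin obtained this expansion for $C^4$ arcs, with the remainder $\cO(\beta^{-1}\log\beta)$.
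Our argument is one-dimensional: it consists of a Taylor expansion of the Birman--Schwinger kernel
and a moving average. It needs only a Lipschitz curvature, and the order of the remainder is optimal.
\end{abstract}

\section{Introduction}

A quantum particle which is attracted to a planar curve $\gamma$, but is able to leave it,
is commonly modelled by the singular Schr\"odinger operator
\[
H_\beta=-\Delta-\beta\delta(x-\gamma),\qquad \beta>0;
\]
see \cite{E08} for a survey. By this expression one means the self-adjoint operator in $L^2(\RR^2)$
generated by the form
\[
h_\beta(u,u)=\iint_{\RR^2}|\nabla u|^2\,dx-\beta\int_\gamma|u|^2\,dS,\qquad u\in H^1(\RR^2).
\]
For a smooth curve of finite length $L$ the form is closed and semibounded, and the essential
spectrum is $[0,+\infty)$, see \cite{BEKS}. We write $E_1(\beta)\le E_2(\beta)\le\dots$ for the negative
eigenvalues, repeated according to multiplicity.

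For large $\beta$ these eigenvalues are governed by the differential expression
\[
D:=-\frac{d^2}{ds^2}+V(s),\qquad V:=-\frac{\kappa^2}{4},
\]
where $s$ is the arc length and $\kappa$ is the curvature. For a $C^4$ loop, Exner and Yoshitomi \cite{EY} proved that
\begin{equation}\label{eq-old}
E_j(\beta)=-\frac{\beta^2}{4}+\mu_j+\cO\Big(\frac{\log\beta}{\beta}\Big),
\end{equation}
with $\mu_j$ the periodic eigenvalues of $D$. Their method, Dirichlet--Neumann bracketing in a thin tube,
leaves a gap of order one when the curve has endpoints. Exner and Pankrashkin \cite{EP} closed the gap:
for a $C^4$ open arc, \eqref{eq-old} holds with the Dirichlet eigenvalues of $D$, as conjectured in \cite{E08}.
To do so they prolong the arc, apply the analysis of \cite{EY} in the longer tube, prove pointwise decay of the
eigenfunctions and their gradients, and cut the eigenfunctions off.
For surfaces with boundary, Dittrich, Exner, K\"uhn and Pankrashkin \cite{DEKP} found a softer argument, based on
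bracketing and monotone convergence of forms. It gives the remainder $o(1)$, and to reach \eqref{eq-old} they
return to the scheme of \cite{EP}. Dirichlet conditions also arise at non-resonant corners of a closed curve,
with the remainder $\cO(\beta^{-1/2}\log\beta)$, see \cite{BKP}.

The purpose of this note is to prove the theorem of \cite{EP} by working only with functions of one variable.
We compute the top eigenvalues of the Birman--Schwinger operator on $L^2(0,L)$, which enters \cite{EP} only as a tool
for the decay estimates. The potential $V$ then comes from the difference between an arc and its chord,
and the Dirichlet condition comes from extending functions by zero. There is no need for tubular coordinates,
a prolongation of $\gamma$, transverse operators, decay estimates or cut-off functions, and no result of \cite{EY,EP,DEKP} is used.

The individual tools are known. The Birman--Schwinger principle for $H_\beta$ is due to \cite{BEKS}.
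The comparison of its kernel with that of a straight line, treated by the Fourier transform, was used by Exner and
Ichinose \cite{EI} to show that bending creates bound states. For a straight segment one is dealing with the extreme
eigenvalues of a truncated convolution, a classical subject \cite{KMS,W58,W61} in which we claim no novelty.
Bounding the derivative of an averaged function by a nonlocal energy is a familiar device, cf.~\cite{BBM,BT},
and it is combined with the min-max principle in, for instance, \cite{BIK}.

\section{Main result and reduction to an integral operator}

Let $\Gamma:[0,L]\to\RR^2$ be an injective $C^2$ map with $|\Gamma'|=1$, and let $\gamma:=\Gamma\big((0,L)\big)$.
We assume that the curvature $\kappa:=\Gamma_1'\Gamma_2''-\Gamma_1''\Gamma_2'$ is Lipschitz on $[0,L]$.
This covers all $C^3$ arcs, and in particular the $C^4$ arcs with regular ends of \cite{EP}.
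Let $\mu_j^D$ be the $j$th Dirichlet eigenvalue of $D$ on $(0,L)$.

\begin{theorem}\label{thm}
Fix $j\in\NN$. For large $\beta$ the operator $H_\beta$ has at least $j$ negative eigenvalues, and
\[
E_j(\beta)=-\frac{\beta^2}{4}+\mu_j^D+\cO\Big(\frac1\beta\Big),\qquad\beta\to+\infty.
\]
\end{theorem}

We use the following standard facts about the modified Bessel function $K_0$.
The Green function of $-\Delta+k^2$ in $\RR^2$ is $(2\pi)^{-1}K_0(k|x-y|)$ for $k>0$.
The function $K_0$ is positive, has a logarithmic singularity at zero, decays exponentially, and satisfies
\begin{gather}
\label{eq-der}
|K_0'(x)|\le Cx^{-1}e^{-x/2},\qquad |K_0''(x)|\le Cx^{-2}e^{-x/2}\qquad (x>0),\\
\label{eq-ft}
\int_\RR\omega(x)e^{-ipx}\,dx=\frac{1}{\sqrt{1+p^2}},\qquad\text{where }\ \omega(x):=\frac1\pi K_0(|x|);
\end{gather}
see \cite[Sections 9.6, 9.7, 11.4]{AS}. Define an operator in $L^2(0,L)$ by
\[
(T_kf)(s):=\frac k\pi\int_0^LK_0\big(k|\Gamma(s)-\Gamma(t)|\big)f(t)\,dt .
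\]
We recall the proof of the Birman--Schwinger principle, since we have to keep track of the index $j$.

\begin{lemma}\label{lem-bs}
The operator $T_k$ is compact and non-negative. Let $\lambda_1(k)\ge\lambda_2(k)\ge\dots$ be its eigenvalues.
Then $E_j(\beta)$ exists and satisfies $E_j(\beta)<-k^2$ if and only if $\lambda_j(k)>2k/\beta$.
The same is true with both inequalities replaced by equalities.
\end{lemma}

\begin{proof}
Equip $H^1(\RR^2)$ with the scalar product $(u,v)_k:=\langle\nabla u,\nabla v\rangle+k^2\langle u,v\rangle$,
and let $\tau:H^1(\RR^2)\to L^2(0,L)$ be the trace map $u\mapsto u\circ\Gamma$, which is compact.
The function $u=\tau^*f$ solves $(-\Delta+k^2)u=f\delta_\gamma$, so it is the convolution of $f\delta_\gamma$
with the Green function. Hence $T_k=2k\,\tau\tau^*$. Furthermore,
\[
h_\beta(u,u)+k^2\|u\|_{L^2(\RR^2)}^2=\big(u,(1-\beta\tau^*\tau)u\big)_k .
\]
Consider the largest dimension of a subspace on which this form is negative definite.
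By the left-hand side, it is the number of $i$ with $E_i(\beta)<-k^2$. By the right-hand side, it is the number
of $i$ with $\lambda_i(k)>2k/\beta$, because $\tau^*\tau$ and $\tau\tau^*$ have the same non-zero eigenvalues, with multiplicities.
Non-positive subspaces give the same statement with non-strict inequalities, and the case of equality follows.
\end{proof}

Now put
\[
A_k:=2k^2(1-T_k),\qquad \Lambda_j(k):=2k^2\big(1-\lambda_j(k)\big),
\]
so that $\Lambda_j(k)$ is the $j$th lowest eigenvalue of $A_k$. The theorem reduces to the following statement.

\begin{prop}\label{prop-main}
For fixed $j\in\NN$ one has $\Lambda_j(k)=\mu_j^D+\cO(k^{-1})$ as $k\to+\infty$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{prop-main}, $\lambda_j(k)\to1$ as $k\to+\infty$. Thus $\lambda_j(\beta/4)>1/2$ for large $\beta$,
and Lemma \ref{lem-bs} shows that $E_j(\beta)$ exists and equals $-k^2$ for some $k>\beta/4$.
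For this $k$ the same lemma gives $\beta/2=k/\lambda_j(k)$. Therefore
\begin{equation}\label{eq-inv}
E_j(\beta)+\frac{\beta^2}{4}=-k^2+k^2\Big(1-\frac{\Lambda_j(k)}{2k^2}\Big)^{-2}=\Lambda_j(k)+\cO(k^{-2}),
\end{equation}
and the right-hand side is $\mu_j^D+\cO(\beta^{-1})$.
\end{proof}

It remains to prove Proposition \ref{prop-main}. Section \ref{sec-tec} contains two elementary lemmas.
In Section \ref{sec-ker} we extract the potential $V$ from the kernel of $A_k$, and in Section \ref{sec-mm} we
compare the eigenvalues. Section \ref{sec-opt}, which is not part of the proof, shows that the remainder cannot be improved.

From now on $k\ge1$, and constants, including those in $\cO$-terms, are independent of $k$ and of the functions being estimated.
Elements of $L^2(0,L)$ are extended by zero, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\RR)$.
We extend $V$ by its endpoint values to a bounded Lipschitz function on $\RR$.
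For a convolution kernel $w\in L^1(\RR)$ we write $w_k(x):=kw(kx)$.

\section{Auxiliary estimates}\label{sec-tec}

The first lemma contains all the geometry that we need.

\begin{lemma}\label{lem-chord}
Put $r:=|s-t|$ and $\rho:=|\Gamma(s)-\Gamma(t)|$. There is $c\in(0,1]$ such that, uniformly in $s,t\in[0,L]$,
\[
cr\le\rho\le r,\qquad r-\rho=\frac{\kappa(s)^2}{24}\,r^3+\cO(r^4).
\]
\end{lemma}

\begin{proof}
The ratio $\rho/r\le1$, set equal to $1$ for $s=t$, is continuous and positive on $[0,L]^2$. This gives the first claim.
For $x$ and $y$ between $s$ and $t$ we have
\[
\Gamma'(x)\cdot\Gamma'(y)=\cos\Big(\int_y^x\kappa(\sigma)\,d\sigma\Big)=1-\frac{\kappa(s)^2}{2}(x-y)^2+\cO(r^3).
\]
Integration in $x$ and $y$ gives $(\rho/r)^2=1-\kappa(s)^2r^2/12+\cO(r^3)$, and it remains to take the square root.
\end{proof}

If $\gamma$ is straight, the quadratic form of $A_k$ is the restriction to $L^2(0,L)$ of
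\[
q_k(f):=2k^2\langle f,f-\omega_k*f\rangle
=2k^2\int_\RR\Big(1-\frac1{\sqrt{1+p^2/k^2}}\Big)|\widehat f(p)|^2\,dp,\qquad f\in L^2(\RR).
\]
Here $\widehat f$ is the unitary Fourier transform, and we have used \eqref{eq-ft}.
The inequalities $1-y^2\le2(1-y)\le y^{-2}-1$ for $y=(1+p^2/k^2)^{-1/2}\in(0,1]$ give
\begin{equation}\label{eq-q}
\int_\RR\frac{p^2}{1+p^2/k^2}\,|\widehat f(p)|^2\,dp\le q_k(f)\le\int_\RR p^2|\widehat f(p)|^2\,dp .
\end{equation}
Thus $q_k(f)\le\|f'\|^2$ for $f\in H^1(\RR)$. In the opposite direction, $q_k$ controls the derivative of the moving average
\[
(S_kf)(s):=\frac k4\int_{s-2/k}^{s+2/k}f(t)\,dt .
\]

\begin{lemma}\label{lem-av}
For all $f\in L^2(\RR)$ one has $S_kf\in H^1(\RR)$ and
\begin{equation}\label{eq-av1}
\|(S_kf)'\|^2\le q_k(f).
\end{equation}
If $\int_\RR(1+|x|)|w(x)|\,dx<\infty$ and $\int_\RR w(x)\,dx=1$, then, with $C$ depending only on $w$,
\begin{equation}\label{eq-av2}
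\|w_k*f-f\|\le Ck^{-1}q_k(f)^{1/2}.
\end{equation}
In particular, this bound holds for $\|S_kf-f\|$.
\end{lemma}

\begin{proof}
Put $\xi:=p/k$. The map $f\mapsto(S_kf)'$ is the Fourier multiplier $ik\sin\xi\cos\xi$, and
\[
(1+\xi^2)\sin^2\xi\cos^2\xi\le\xi^2\cos^2\xi+\xi^2\sin^2\xi=\xi^2 .
\]
The map $f\mapsto w_k*f-f$ is the multiplier $\int_\RR w(x)(e^{-i\xi x}-1)\,dx$, whose squared modulus is at most
$C\min\{1,\xi^2\}\le2C\xi^2/(1+\xi^2)$. Both estimates now follow from the lower bound in \eqref{eq-q}.
For the last claim take $w=\frac14\mathbf 1_{(-2,2)}$.
\end{proof}

\section{Kernel estimate}\label{sec-ker}

We now show that bending the segment adds the potential $V$, up to a small error.

\begin{lemma}\label{lem-ker}
For all $f\in L^2(0,L)$ one has
\[
\big|\langle f,A_kf\rangle-q_k(f)-\langle f,Vf\rangle\big|\le\frac Ck\big(q_k(f)+\|f\|^2\big).
\]
\end{lemma}

\begin{proof}
With $r$ and $\rho$ as in Lemma \ref{lem-chord}, the difference $\langle f,A_kf\rangle-q_k(f)$ is the quadratic form of the kernel
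\[
B_k(s,t):=\frac{2k^3}{\pi}\big(K_0(kr)-K_0(k\rho)\big),\qquad s,t\in(0,L).
\]
Put $x:=kr$ and $d:=k(r-\rho)$. Lemma \ref{lem-chord} gives
\[
d=\frac{\kappa(s)^2x^3}{24k^2}+\cO\Big(\frac{x^4}{k^3}\Big),
\qquad\text{and, since $r\le L$,}\qquad d=\cO\Big(\frac{x^3}{k^2}\Big).
\]
By Taylor's formula, $K_0(x)-K_0(x-d)=K_0'(x)\,d-\frac12K_0''(y)\,d^2$ for some $y\in[cx,x]$. Using \eqref{eq-der} we obtain
\begin{align*}
B_k(s,t)&=\frac{k\,\kappa(s)^2}{12\pi}\,x^3K_0'(x)+\cO\big(x^3e^{-x/2}+k^{-1}x^4e^{-cx/2}\big)\\
&=V(s)\,\nu_k(s-t)+\cO\big(e^{-ck|s-t|/4}\big),
\qquad \nu(x):=-\frac{|x|^3K_0'(|x|)}{3\pi}.
\end{align*}
By Young's inequality the remainder is the kernel of an operator of norm $\cO(k^{-1})$. Hence
\[
\langle f,A_kf\rangle-q_k(f)=\langle Vf,\nu_k*f\rangle+\cO(k^{-1})\|f\|^2 .
\]
Integrating by parts, and then differentiating \eqref{eq-ft} twice at $p=0$, we find
\[
\int_\RR\nu(x)\,dx=\int_\RR x^2\omega(x)\,dx=1 .
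\]
So \eqref{eq-av2} applies to $w=\nu$, and replacing $\nu_k*f$ by $f$ costs at most
$Ck^{-1}\|f\|\,q_k(f)^{1/2}\le Ck^{-1}\big(q_k(f)+\|f\|^2\big)$.
\end{proof}

\section{Applying the min-max principle}\label{sec-mm}

The eigenfunctions of $D$ will serve as test functions for $A_k$, and the averaged eigenfunctions of $A_k$ as test functions for $D$.

\begin{proof}[Proof of Proposition \ref{prop-main}]
\emph{Upper bound.} Let $f$ be a unit vector in the span of the first $j$ Dirichlet eigenfunctions of $D$.
Then $f\in H^1(\RR)$, and \eqref{eq-q} gives
\[
q_k(f)+\langle f,Vf\rangle\le\|f'\|^2+\langle f,Vf\rangle\le\mu_j^D .
\]
In particular $q_k(f)\le C$. By Lemma \ref{lem-ker} and the min-max principle,
\begin{equation}\label{eq-up}
\Lambda_j(k)\le\mu_j^D+Ck^{-1}.
\end{equation}

\emph{Lower bound.} Let $F$ be the span of the first $j$ eigenfunctions of $A_k$, and let $f\in F$ be a unit vector.
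By Lemma \ref{lem-ker},
\begin{equation}\label{eq-low}
q_k(f)+\langle f,Vf\rangle\le\Lambda_j(k)+Ck^{-1}\big(q_k(f)+1\big).
\end{equation}
Together with \eqref{eq-up} this gives $q_k(f)\le C$ for large $k$.
The function $g:=S_kf\in H^1(\RR)$ vanishes outside $(-2/k,L+2/k)$, and by Lemma \ref{lem-av}
\[
\|g'\|^2\le q_k(f),\qquad\|g-f\|\le Ck^{-1}.
\]
We bring it back to $(0,L)$ by setting
\[
\varphi(s):=\sqrt\ell\,g\Big(\ell s-\frac2k\Big),\qquad\ell:=1+\frac4{kL},
\]
so that $\varphi\in H^1_0(0,L)$. This change of variable moves the points of $[0,L]$ by at most $2/k$, and $V$ is bounded and Lipschitz. Therefore
\begin{align*}
\|\varphi\|&=\|g\|=1+\cO(k^{-1}),\\
\|\varphi'\|^2&=\ell^2\|g'\|^2\le q_k(f)+Ck^{-1},\\
\langle\varphi,V\varphi\rangle&=\langle g,Vg\rangle+\cO(k^{-1})=\langle f,Vf\rangle+\cO(k^{-1}).
\end{align*}
By the first line, for large $k$ the linear map $f\mapsto\varphi$ sends $F$ onto a $j$-dimensional subspace of $H^1_0(0,L)$.
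Since $q_k(f)$ and $\langle f,Vf\rangle$ are bounded, the three lines and \eqref{eq-low} give
\[
\frac{\|\varphi'\|^2+\langle\varphi,V\varphi\rangle}{\|\varphi\|^2}
\le q_k(f)+\langle f,Vf\rangle+Ck^{-1}\le\Lambda_j(k)+C'k^{-1}.
\]
The min-max principle yields $\mu_j^D\le\Lambda_j(k)+C'k^{-1}$.
\end{proof}

This completes the proof of Theorem \ref{thm}.

\section{Optimality of the remainder}\label{sec-opt}

It was left open in \cite{EP} whether the remainder in \eqref{eq-old} is optimal.
For open arcs, Theorem \ref{thm} removes the logarithm. The straight segment shows that one cannot go further.
Corrections of this kind for truncated convolutions go back to \cite{W58}; we give a direct argument.

\begin{prop}
Let $\gamma$ be a segment and fix $j\in\NN$. There is $b>0$ such that
$E_j(\beta)\le-\beta^2/4+\mu_j^D-b/\beta$ for all large $\beta$.
\end{prop}

\begin{proof}
Here $\mu_j^D=(\pi j/L)^2$ and $\langle f,A_kf\rangle=q_k(f)$. Let $\varepsilon:=\eta/k$ with $\eta\in(0,1)$;
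the constants below do not depend on $\eta$. Let $g$ be a unit vector in the span of the first $j$ Dirichlet
eigenfunctions of $-d^2/ds^2$ on $(-\varepsilon,L+\varepsilon)$, extended by zero.
Write $g=f+e$ with $f:=g\mathbf 1_{(0,L)}$. The functions $g$ are uniformly Lipschitz on $\RR$, so
$|g-\omega_k*g|\le C/k$ and $|e|\le C\varepsilon$, while $e$ vanishes outside a set of measure $2\varepsilon$.
Hence $\|f\|^2\ge1-C\varepsilon^3$. Using \eqref{eq-q} and $q_k(e)\le2k^2\|e\|^2$ we also get
\[
q_k(f)=q_k(g)-4k^2\operatorname{Re}\langle e,g-\omega_k*g\rangle+q_k(e)
\le\Big(\frac{\pi j}{L+2\varepsilon}\Big)^2+Ck\varepsilon^2+Ck^2\varepsilon^3 .
\]
For large $k$ the map $g\mapsto f$ is injective, and the min-max principle gives
\[
\Lambda_j(k)\le\mu_j^D-\frac1k\Big(\frac{4\mu_j^D}{L}\,\eta-C\eta^2\Big).
\]
Fix $\eta$ so small that the bracket is positive, and apply \eqref{eq-inv}, in which $k/\beta\to1/2$.
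\end{proof}

\end{document}
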